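# When and how fast the geodesic zipper algorithm converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geodesic version of the Kühnau–Marshall zipper algorithm computes a conformal map onto a region whose boundary passes through given points of a Jordan curve Γ. Marshall and Rohde proved convergence for suitably placed points on $C^1$ curves and on quasicircles with constant near 1, with order 3/2 for $C^{3/2}$ curves. We prove convergence for arbitrarily placed points on every piecewise $C^1$ curve without cusps. For $C^s$ curves we find the exact order, $\min(s,5/2)$, with a logarithm at $s=5/2$, provided the first step is short or circular. On an analytic curve other than a circle, no fine placement of $n$ points does better than $n^{-5/2}$. Convergence fails for general quasicircles, even for Lipschitz curves with almost equally spaced points. Every Jordan curve, however, carries some data for which the algorithm converges.

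## §0. Introduction

Suppose we sample a Jordan curve Γ and give the points to a conformal mapping program. Does the answer improve as the sample becomes denser, and how quickly? We study these questions for the geodesic algorithm, the simplest of the zipper algorithms originating with Kühnau [K] and Marshall. It joins each data point to the next by a hyperbolic geodesic in the complement of the arc drawn so far. The result is a Jordan curve γ whose conformal maps are compositions of elementary functions.

The basic results are due to Marshall and Rohde [MR], whose arXiv numbering we use. Write μ for the mesh of the data.

- They approximate any Jordan region using tangency points of a chain of discs. These points need not lie on Γ (Theorem 2.4).
- For points on Γ, they treat $C^1$ curves with suitably chosen data (Theorem 3.10), and $K$-quasicircles with $K$ near 1 and locally evenly spaced data (Theorems 3.11 and 6.2).
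- For $C^{3/2}$ curves, after some points are discarded, they bound the error by $C\mu^{3/2}$ for the boundary and by $C\mu^p$, $p<3/2$, for the maps (Theorem 6.3).

Marshall [Ma] later used chains of lenses to simplify the $C^1$ proof for a modified algorithm. See [MM, §4.3] for a more recent discussion.

Section 1 contains our main tool, an exact formula. The angle subtended by a chord from the geodesic is the average, in harmonic measure, of the angle subtended from the boundary. It is a two-point version of the maximum principle argument in [MR, Lemma 3.5], and it replaces the use of Jørgensen's theorem [J].

In Section 2 we show that every Jordan curve carries good data (Theorem 2.1). We then show that all sufficiently fine data are good if Γ is piecewise $C^1$ without cusps, or convex, or locally Lipschitz with a small constant (Theorem 2.3).

In Section 3 we prove that, for $\Gamma\in C^s$ and arbitrary spacing,

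$$d_H(\Gamma,\gamma)\le C\begin{cases}\mu^s,&1<s<5/2,\\ \mu^{5/2}\log(1/\mu),&s=5/2,\\ \mu^{5/2},&s>5/2.\end{cases}$$

Here the first arc is either circular or a segment of length at most $\mu^{3/2}$. An unrestricted initial segment adds $O(\mu^2)$. All these bounds are attained. The exponent 5/2 fits the half-derivative shift between a curve and its Loewner driving function [RW]. Section 4 transfers the bounds to the conformal maps and their inverses at the cost of one logarithm.

Section 5 disproves convergence for general quasicircles. For every $L>1$ it can fail on a Möbius image of an $L$-Lipschitz graph, with all gaps comparable. With larger $L$, the gaps can be as nearly equal as we wish. Without a spacing condition it can fail on $K$-quasicircles for every $K>1$, and at a single cusp. Thus neither hypothesis of [MR, Theorem 3.11] can be dropped.

We do not determine the critical Lipschitz constant, which lies in $(0,1]$, or whether the logarithm in Section 4 is needed.

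## §1. Geodesics and angles

Let Γ be a Jordan curve with interior Ω. The data are points $z_0,\dots,z_n,z_{n+1}=z_0$ in cyclic order on Γ. Let $\Gamma_k$ be the arc from $z_k$ to $z_{k+1}$, and set

$$h_k=|z_{k+1}-z_k|,\qquad \mu=\max_k\operatorname{diam}\Gamma_k.$$

With the **straight start**, $\gamma_0=[z_0,z_1]$. With the **circular start**, used in [MR] for the zipper variant, $\gamma_0$ is the arc from $z_0$ to $z_1$ of the circle through $z_0,z_1,z_2$ that omits $z_2$.

For $k\ge1$ put $E_k=\gamma_0\cup\dots\cup\gamma_{k-1}$. Let $\gamma_k$ be the hyperbolic geodesic from $z_k$ to $z_{k+1}$ in $\mathbb C^*\setminus E_k$, where $\mathbb C^*$ is the sphere. The algorithm is **defined** if $z_{k+1}\notin E_k$ for $k<n$. The computed curve is $\gamma=\bigcup\gamma_k$.

For a Jordan arc $E$, let $\omega_w$ be harmonic measure for $\mathbb C^*\setminus E$ at $w$. Beurling's projection theorem [GM, Chapter III] gives an absolute constant $C_0\ge1$ such that, for $p\in E$,

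$$\omega_w(E\setminus B(p,r))\le C_0\sqrt{|w-p|/r},\tag{1.1}$$

$$\omega_w(E\cap B(p,r))\le C_0\sqrt{r/\rho}\quad\text{if }|w-p|\ge\rho\text{ and }E\not\subset B(p,\rho).\tag{1.2}$$

Given distinct $p,q\in\mathbb C$, define, using principal arguments,

$$T(z)=\frac{z-p}{q-z},\qquad \theta=\operatorname{Arg}(-T),\qquad \theta^*=\operatorname{Arg}T.$$

**Theorem 1.1.** *Let $E$ be a Jordan arc missing the open segment $(p,q)$. Suppose each of $p,q$ is either outside $E$ or an endpoint of $E$. Then at every interior point $w$ of the geodesic from $p$ to $q$ in $\mathbb C^*\setminus E$,*

$$\theta^*(w)=\int_E\theta\,d\omega_w.\tag{1.3}$$

*If $m=\int|\theta-a|\,d\omega_w<2$ for some real $a$, then the direction of the geodesic at $w$ is within $\arcsin(m/2)$ of that of the circular arc from $p$ through $w$ to $q$.*

**Proof.** Suppose first that $p,q\notin E$. Map the right half plane conformally onto $\mathbb C^*\setminus E$ by $f$, with $f(x_1)=p$, $f(x_2)=q$ and $0<x_1<x_2$. Put $F=T\circ f$ and

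$$Q(\zeta)=F(\zeta)\,\frac{x_2^2-\zeta^2}{\zeta^2-x_1^2}.$$

Then $Q$ is analytic, and it is continuous and zero-free on the closed half plane including ∞. On the imaginary axis it is a positive multiple of $-F$. Since θ is continuous on $E$, a branch of $\arg Q$ is the Poisson integral of $\theta\circ f$. On $(x_1,x_2)$, $Q$ is a positive multiple of $F$. This proves (1.3).

At $x>0$ the Poisson kernel $P$ satisfies $|\nabla P|=P/x$. Hence $|Q'/Q|\le m/x$ at $x=f^{-1}(w)$. Also

$$\frac{F'}F=\frac{Q'}Q+\frac{2x}{x^2-x_1^2}+\frac{2x}{x_2^2-x^2},$$

and the last two terms have sum at least $2/x$. So $|\arg(F'/F)|\le\arcsin(m/2)$, which is the second assertion.

If $p$ or $q$ is an endpoint, shorten $E$ there and pass to the limit. The shortened arcs are uniformly locally connected, so normalized Riemann maps converge uniformly in the spherical metric [P, §2.2]. Hence the geodesics converge and the harmonic measures converge weakly. The integrals converge because θ is bounded, and continuous off the null set $\{p,q\}$. ∎

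We record some elementary geometry for $p=0$, $q=1$.

- For $z\notin[0,\infty)$, the number $\theta(z)=\operatorname{Arg}(-z)-\operatorname{Arg}(1-z)$ lies between 0 and $\operatorname{Arg}(-z)$.
- For $|z|>1$, $|\theta(z)|\le\arcsin(1/|z|)$.
- $\theta^*(w)$ is the sum of $\operatorname{Arg}w$ and $-\operatorname{Arg}(1-w)$, which have the same sign.
- The lens $\{|\theta^*|\le M\}$ is bounded if $M<\pi$. It lies in the disc with diameter $[0,1]$ if $M\le\pi/2$.

## §2. Jordan curves and corners

**Theorem 2.1.** *For every Jordan curve Γ and every $\varepsilon>0$ there are data on Γ for which the algorithm with straight start is defined and $\operatorname{diam}(\gamma_k\cup\Gamma_k)<\varepsilon$ for all $k$.*

**Proof.** Cutting Ω by a line near a point of maximal modulus gives arbitrarily short straight crosscuts. Choose one, $\gamma_0=[z_0,z_1]$, with $\operatorname{diam}(\gamma_0\cup\Gamma_0)<\varepsilon$. Divide the rest of Γ into arcs of diameter at most $\delta\ll h_0$ by finitely many targets, the last being $z_0$.

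Suppose $E_k$ meets the remaining arc $\Gamma[z_k,z_0]$ only at its endpoints, as it does for $k=1$. Draw the geodesic from $z_k$ to the next target. If that target is $z_0$, stop. Otherwise let $z_{k+1}$ be the last point of the remaining arc that lies on this geodesic. Then $\gamma_k$ is part of the geodesic, the hypothesis persists, and at least one target is used up.

The Gehring–Hayman theorem [P, §4.6] says that a geodesic in a simply connected plane domain has diameter at most an absolute constant times that of any path with the same ends. Apply it after sending the farther of $z_0,z_1$ from $z_k$ to ∞. Comparison with the arc of Γ from $z_k$ to the target gives $\operatorname{diam}\gamma_k\le C\delta$. Since $\Gamma[z_1,z_0]$ is a Jordan arc, $\max_{k\ge1}\operatorname{diam}\Gamma_k$ also tends to 0 with δ. ∎

We now turn to data that we are not free to choose.

**Definition 2.2.** An oriented arc is **α-flat with direction χ** if $\arg(b-a)$ is within α of χ whenever $a$ precedes $b$ on the arc. A Jordan curve is a **$(\psi,\alpha)$-polygon** if it consists of finitely many α-flat sides, and the directions of adjacent sides differ by at most $\pi-\psi$.

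**Theorem 2.3.** *For each $\psi\in(0,\pi)$ there are $\alpha>0$ and $C$ with the following property. Let Γ be a $(\psi,\alpha)$-polygon and fix $z_0\in\Gamma$. For all data starting at $z_0$ with sufficiently small mesh, and for either start, the algorithm is defined and*

$$\operatorname{diam}\gamma_k\le Ch_k,\qquad k=0,\dots,n.$$

A convex curve, or a piecewise $C^1$ curve without cusps, is a $(\psi,\alpha)$-polygon for some ψ and every α. Taking $\psi=\pi/2$ covers curves that are locally graphs with a small Lipschitz constant. Corners need not be data points.

The proof rests on a contraction that holds for all angles below π.

**Lemma 2.4.** *For $0<\varepsilon<\pi/2$ there are $c\in(0,\varepsilon)$ and $R>1$ such that the following holds for $\varepsilon\le M\le\pi-\varepsilon$. Let $E$ be an arc from ∞ to 0 with $|\operatorname{Arg}(-z)|\le M$ for $z\in E$, $0<|z|<R$. Then on the geodesic from 0 to 1,*

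$$|\theta^*(w)|\le M,\qquad |\operatorname{Arg}(1-w)|\le M-c.$$

**Proof.** Choose $R$ with $\arcsin(1/R)\le\varepsilon/2$. Then $|\theta|\le M$ on $E$, and (1.3) gives the first bound.

If $|w|\le1/2$, the triangle $0,1,w$ has no larger angle at 1 than at 0. Thus $|\operatorname{Arg}(1-w)|\le M/2$.

If $|w|\ge1/2$, then (1.2) gives $\omega_w(B(0,\delta))\le1/2$ for an absolute $\delta>0$. We have $|\theta(z)|<M$ whenever $\delta\le|z|\le R$ and $|\operatorname{Arg}(-z)|\le M$. By compactness in $(M,z)$, there is $c\in(0,\varepsilon/4)$ such that $|\theta|\le M-2c$ on $E\setminus B(0,\delta)$. Now (1.3) gives $|\operatorname{Arg}(1-w)|\le|\theta^*(w)|\le M-c$. ∎

**Proof of Theorem 2.3.** Put $\varepsilon=\psi/10$, take $c,R$ from the lemma, and set $\beta=c/3$, $\alpha=\beta/3$. "Fixed" will mean independent of the data.

Make $z_0$ a vertex and apply $m(z)=-1/(z-z_0)$. Since

$$m(b)-m(a)=\frac{b-a}{(a-z_0)(b-z_0)},\tag{2.1}$$

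the two sides at $z_0$ become unbounded β-flat arcs, and their directions change sign. Subdivide the other sides until $\arg m'$ varies by at most α on each. The image curve then has β-flat sides $S_0,\dots,S_N$. Adjacent directions, including those of $S_N$ and $S_0$, differ by at most $\pi-9\varepsilon$.

For a step from $p$ to $q$, neither equal to $z_0$, the map $m$ changes $\theta^*$ by $\arg\frac{q-z_0}{p-z_0}$. This is at most 2α in modulus when μ is small. So for these steps it suffices to prove $|\theta^*|\le\pi-\varepsilon$ in the new plane, where we now work. The bound for $\gamma_0$ is immediate.

*Along a side.* On a side with direction χ, say that a set $X$ is **$M$-behind** $p$ if $|\arg(p-z)-\chi|\le M$ for all finite $z\in X\setminus\{p\}$. If $\beta\le M\le\pi-2\varepsilon$, adding vectors shows that $X$ is then $M$-behind every later point $p'$ of the side, and that

$$\operatorname{dist}(p',X)\ge|p'-p|\sin\varepsilon.\tag{2.2}$$

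Suppose the arc computed up to $p$ is $X\cup Y$, where $X$ is $M$-behind $p$ and $\varepsilon\le M\le\pi-2\varepsilon$. Suppose also that $Y$ has a fixed positive distance from a bounded portion of the side beginning at $p$. For small μ, Lemma 2.4 applies with $M+\beta$ to each successive step in that portion. Each new arc is defined, satisfies $|\theta^*|\le M+\beta$, and is $(M-\beta)$-behind its endpoint, because $M+2\beta-c=M-\beta$. If $Y$ is empty, the portion may be unbounded.

After the tip advances a fixed distance, (2.2) lets us transfer the old $X$ to $Y$ and replace $M$ by $\max(M-\beta,\varepsilon)$. On a bounded side, do this $\lceil\pi/\beta\rceil$ times. At the last data point $p$ of the side we then have:

(∗) The computed arc is $X\cup Y$, where $X$ is ε-behind $p$ and $Y$ has a fixed positive distance from the terminal vertex.

On $S_0$, the arc $\gamma_0$ is a half-line β-behind $z_1$. So (∗) holds for $S_0$ too, with $Y$ empty.

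*Across a vertex.* Assume (∗) for $S_i$, and let $q\in S_{i+1}$ follow $p$. After a rotation and possibly a reflection, the two directions are 0 and $\chi\in[0,\pi-9\varepsilon]$. Then $\phi=\arg(q-p)\in[-\beta,\chi+\beta]$.

For small μ we have $-\phi-2\varepsilon\le\theta\le2\varepsilon$ on $X\cup Y$. By (1.3) the same bounds hold for $\theta^*$ on the new arc. On that arc, therefore,

$$-3\varepsilon\le\phi-2\varepsilon\le\arg(q-w)\le2\phi+2\varepsilon\le2\chi+4\varepsilon.$$

For $z\in X$, the vector $q-z=(q-p)+(p-z)$ has argument in $[-\varepsilon,\chi+\varepsilon]$. Thus $X$ and the new arc are $(\pi-5\varepsilon)$-behind $q$ on $S_{i+1}$.

By the diameter bounds already proved, $Y$ lies within spherical distance $O(\mu)$ of $S_0\cup\dots\cup S_i$. It also avoids the vertex, so it has a fixed positive distance from any bounded portion of $S_{i+1}$. The induction continues.

*The last side.* Proceed along $S_N$ to the first data point $p$ beyond a distant fixed point. We claim that the whole computed arc is $(\pi-5\varepsilon)$-behind $p$. This is known for the arcs along $S_N$. The arcs between $S_0$ and $S_N$ lie in a fixed disc, so they are ε-behind $p$.

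For $z$ on an arc along $S_0$, write $p-z=(p-p_0)+(p_0-z)$, where $p_0$ is the last data point of $S_0$. The two summands are within ε of the directions of $S_N$ and $S_0$. This proves the claim.

We can now finish the side with $Y$ empty. For the closing step, (2.1) shows that $|\theta|\le\pi-5\varepsilon+\alpha$ on $E_n$ in the original plane. Theorem 1.1 completes the proof. ∎

## §3. Smooth curves

Let $\Gamma(t)$ be the arc length parametrization, with period Λ, and write $z_k=\Gamma(t_k)$ with $t_0=0$. For $1<s\le2$, $\Gamma\in C^s$ means that $\Gamma'$ is Hölder of order $s-1$. For $2<s\le3$ it means that $\Gamma''$ is Hölder of order $s-2$. Put

$$\sigma=\begin{cases}\mu^{s-1},&s<5/2,\\ \mu^{3/2}\log(1/\mu),&s=5/2,\\ \mu^{3/2},&s>5/2\end{cases}$$

for the circular start, and add $h_0$ to σ for the straight start.

**Theorem 3.1.** *Let $\Gamma\in C^s$. There are $C$ and $\mu_0>0$, depending only on Γ and $s$, such that the algorithm is defined for all data with $\mu<\mu_0$. There is a homeomorphism $w\mapsto\hat w$ of γ onto Γ with*

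$$|w-\hat w|\le Ch_k\sigma\qquad(w\in\gamma_k).$$

*The unit tangents at $w$ and $\hat w$ differ by at most $C\sigma$.*

We begin with the geometry of Γ itself. Write $T_k,\theta_k,\theta_k^*$ for the functions of Section 1 with $p=z_k$, $q=z_{k+1}$. For $|t-u|\le2\Lambda/3$ set

$$D(t,u)=\frac{\Gamma(t)-\Gamma(u)}{t-u}=\int_0^1\Gamma'(u+x(t-u))\,dx,\qquad A=\arg D.$$

The function $D$ is bounded away from 0. If $s\le2$, it is Hölder of order $s-1$ and $|\nabla D|\le C|t-u|^{s-2}$. If $s>2$, then $\nabla D$ is Hölder of order $s-2$.

For small μ, the function $\Theta_k(t)=A(t,t_k)-A(t,t_{k+1})$ equals $\theta_k^*(\Gamma(t))$ on $\Gamma_k$ and $\theta_k(\Gamma(t))$ off it. Put $a_k=0$ if $s\le2$, and $a_k=\Theta_k(t_k)=O(h_k)$ if $s>2$. The bounds on $D$ give

$$|\Theta_k(t)-a_k|\le Ch_k(h_k+|t-t_k|)^{s-2},\qquad |t-t_k|\le\Lambda/2,\tag{3.1}$$

and, for $t_k<t<t_{k+1}$,

$$\frac d{dt}\log T_k(\Gamma(t))=\Big(\frac1{t-t_k}+\frac1{t_{k+1}-t}\Big)\big(1+O(h_k^{s-1})\big).\tag{3.2}$$

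In particular $|T_k|$ increases from 0 to ∞ along $\Gamma_k$. For $w\in\gamma_k$, define $\hat w\in\Gamma_k$ by $|T_k(\hat w)|=|T_k(w)|$, and set

$$\lambda(w)=\frac{|T_k(w)|}{1+|T_k(w)|},\qquad e(w)=\theta_k^*(w)-\theta_k^*(\hat w).$$

We will prove by induction that

$$|e(w)|\le M_k(2-\lambda(w))\qquad(w\in\gamma_k).\tag{3.3}$$

Here $M_k=M$ if $t_k<\Lambda/2$ and $M_k=8M$ otherwise, and $M$ is a large multiple of σ. The weight $2-\lambda$ produces a contraction, and the factor 8 lets us close the curve.

**Lemma 3.2.** *Fix $\delta\in(0,1/2)$ and $\eta>0$, and let μ and $M$ be sufficiently small. Suppose (3.3) holds for $\gamma_0,\dots,\gamma_{k-1}$, and put $\rho=\min(h_k,\operatorname{diam}E_k)$. Then $E_k$ meets $[z_k,z_{k+1}]$ only at $z_k$, and also at $z_0$ if $k=n$. At all other points $z$ of $E_k$, we have $|\hat z-z_k|\asymp|z-z_k|$ and*

$$|\theta_k(z)-\theta_k(\hat z)|\le(1+\eta)M_k.$$

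*If $|z-z_k|\ge2\delta\rho$, the right side may be multiplied by $1-\delta^2/4$.*

**Proof.** Let $z\in\gamma_j$ and $\lambda=\lambda(z)$. Join $z$ to $\hat z$ by the short arc $J$ on which $|T_j|$ is constant. By (3.1) and (3.3), $J$ lies in a very thin lens about $[z_j,z_{j+1}]$. Put

$$H(y)=\left|\frac{d\log T_k}{d\log T_j}\right|=\frac{|y-z_j|\,|y-z_{j+1}|\,h_k}{h_j\,|y-z_k|\,|y-z_{k+1}|}.$$

In each case below $J$ misses the new chord, apart from the stated endpoints, and $|y-z_k|$ varies by a bounded factor along $J$. Thus

$$|\theta_k(z)-\theta_k(\hat z)|\le M_j(2-\lambda)\max_JH.$$

Fix $t_*<\Lambda/4$, depending on η, so small that subarcs of Γ of length $2t_*$ are nearly straight.

Suppose $t_k-t_j\le t_*$. For $y\in J$, the vectors $y-z_j$, $z_{j+1}-y$, $z_k-z_{j+1}$ and $z_{k+1}-z_k$ have nearly the same direction. Put $r=(1-\lambda)h_j+|z_k-z_{j+1}|$. Up to factors as near 1 as we please, the four distances in $H$ are $\lambda h_j$, $(1-\lambda)h_j$, $r$ and $r+h_k$. Therefore

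$$(2-\lambda)H\le(1+\eta)\,\big[1-(1-\lambda)^2\big]\cdot\frac{(1-\lambda)h_j}{r}\cdot\frac{h_k}{h_k+r}.$$

Each of the last three factors is at most 1, and $M_j\le M_k$.

If $|z-z_k|\ge2\delta\rho$, then $r\ge\delta\min(h_j,h_k)$. When $r\ge\delta h_k$, the third factor is at most $1/(1+\delta)$. When $r\ge\delta h_j$, either $1-\lambda\ge\delta/2$ or the second factor is at most 1/2. In every case the product is at most $1-\delta^2/4$.

Suppose next that $t_j+\Lambda-t_k\le t_*$. Then $z_k,z_{k+1},z_j,y,z_{j+1}$ lie in this order along a nearly straight path, so $H\le2$. Since $M_j=M_k/8$, we obtain the bound $M_k/2$.

In the remaining case $J$ has a fixed distance from the new chord, and $H=O(\mu^2)$. ∎

**Proof of Theorem 3.1.** Choose δ with $2C_0\sqrt\delta=1/2$, and put $\eta=\delta^2/16$. On $\gamma_0$ the function $\theta_0^*$ is the constant 0 or $\Theta_0(t_2)$, according to the start. So (3.1) gives (3.3) for $k=0$ if $M/\sigma$ is large.

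Assume (3.3) for the earlier arcs, and let $w\in\gamma_k$. By Lemma 3.2 and (3.1), $\theta_k$ is small on $E_k$. Theorem 1.1 then gives $|w-z_k|\le h_k$. Summing over dyadic annuli about $z_k$ with (1.1) and (3.1),

$$\int|\theta_k(\hat z)-a_k|\,d\omega_w(z)\le Ch_k^{s-1}\sum_{1\le2^i\le C/h_k}2^{i(s-5/2)}\le C\sigma.\tag{3.4}$$

Also $|\theta_k^*(\hat w)-a_k|\le C\sigma$. Hence (1.3) yields

$$|e(w)|\le\int|\theta_k(z)-\theta_k(\hat z)|\,d\omega_w(z)+C_1\sigma,$$

with $C_1$ independent of $M$. Fix $M/\sigma\ge C_1/\eta$, and then take $\mu_0$ small enough for Lemma 3.2.

If $\lambda(w)\le1/2$, we get $|e(w)|\le(1+2\eta)M_k\le\frac32M_k$. If $\lambda(w)\ge1/2$, then $|w-z_k|\ge\rho/2$, and (1.2) gives $\omega_w(B(z_k,2\delta\rho))\le1/2$. Thus

$$|e(w)|\le\big[(1+\eta)(1-2\eta)+\eta\big]M_k\le M_k.$$

This proves (3.3).

In the thin lens, $|dy|\le h_k|d\log T_k|$, so $|w-\hat w|\le h_k|e(w)|\le Ch_k\sigma$.

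By (3.4) and Lemma 3.2, $\int|\theta_k-a_k|\,d\omega_w\le C\sigma$. Theorem 1.1 and (3.2) show that both $\gamma_k$ and $\Gamma_k$ make angles $O(\sigma)$ with the arcs $\arg T_k=\text{const}$. In particular $|T_k|$ increases along $\gamma_k$, so $w\mapsto\hat w$ is a homeomorphism. Those arcs have direction $\arg[(z_{k+1}-z_k)T_k/(1+T_k)^2]$, which changes by $O(\sigma)$ from $w$ to $\hat w$. This gives the tangent estimate. ∎

More smoothness does not raise the order, and neither does a better distribution of points.

**Theorem 3.3.** *Suppose $\Gamma\in C^s$, $s>2$, has strictly monotone curvature on some arc beginning at $z_0$. There is $c>0$ such that, for either start and all data $z_0,\dots,z_n$ of sufficiently small mesh,*

$$d_H(\Gamma,\gamma)\ge c\,n^{-5/2}.$$

The hypothesis holds at every point of every analytic Jordan curve other than a circle.

**Proof.** Choose $t_*$ so that $\Gamma[0,t_*]$ is nearly straight and its curvature κ is strictly monotone and nonzero on $(0,t_*]$.

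We first use the classical argument for Vogt's theorem [V]. For $0<t<u\le t_*$, let $\phi_t,\phi_u$ be the signed angles from the chord $[\Gamma(t),\Gamma(u)]$ to the tangents at its ends. Let $y$ be the signed distance from the chord, which has one sign on the arc. Then

$$A_{tu}=\frac{\sin(\phi_t+\phi_u)}{|\Gamma(t)-\Gamma(u)|^2},\qquad \cos\phi_t-\cos\phi_u=\int_t^u\kappa\,dy=-\int_t^u y\,d\kappa\ne0.\tag{3.5}$$

By continuity and symmetry, $A_{tu}$ has one sign off the diagonal, say positive. So the continuous function $A_u(t,u)$ is strictly increasing in $t$.

Put $\Delta=\max|z-\hat z|$. The arcs $J$ above are nearly orthogonal to Γ, so $\Delta\le2d_H(\Gamma,\gamma)$. Choose $k$ with $[t_k,t_{k+1}]\subset[t_*/2,t_*]$ and $h=h_k\ge c/n$. We may assume $\Delta\le h^2$.

Let $p,w,q\in\gamma_k$ have $\lambda=\frac14,\frac12,\frac34$, and let $u_1,u_2,u_3$ be the parameters of $\hat p,\hat w,\hat q$. Theorem 1.1, applied to the geodesic from $p$ to $q$, gives

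$$\int_{E_k}\Big(\operatorname{Arg}\frac{z-p}{z-q}-\operatorname{Arg}\frac{w-p}{q-w}\Big)d\omega_w(z)=0.$$

All four distances appearing here are at least $h/5$. Replacing $z,p,w,q$ by $\hat z=\Gamma(t),\hat p,\hat w,\hat q$ therefore changes the integrand by $O(\Delta/h)$. The new integrand is

$$\int_{u_1}^{u_3}\big(A_u(u_2,u)-A_u(t,u)\big)\,du.\tag{3.6}$$

It is positive, and it is at least $c(r)h$ when $|z-z_k|\ge r$, for fixed $r>0$. To obtain $\Delta\ge ch^{5/2}$ it now suffices to show that

$$\omega_w(E_k\setminus B(z_k,r))\ge c\sqrt{h/r},\qquad h\le r\le r_1,\tag{3.7}$$

for a fixed $r_1>0$.

Take coordinates with $z_k=0$ and $\Gamma'(t_k)=1$, and put $\zeta=z-h/8$. Since $\Delta\le h^2$, on $E_k$ we have $\operatorname{Re}\zeta\le-|\zeta|/2$ and $|\operatorname{Im}\zeta|\le C|\zeta|^2$. Hence the subharmonic function $v=\operatorname{Re}(\sqrt\zeta+\zeta)$ is nonpositive on $E_k\cap B(0,r_0)$, for a small fixed $r_0$.

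Now $v(w)\ge c\sqrt h$, while $v\le C\sqrt r$ on $|z|=r$ for $h\le r\le r_0$. So this circle has harmonic measure at least $c\sqrt{h/r}$ at $w$ in $B(0,r)\setminus E_k$. From any point of the circle, (1.2) gives $E_k\setminus B(0,\delta r)$ harmonic measure at least 1/2, with δ absolute. This proves (3.7). ∎

The other cases of Theorem 3.1 are also sharp.

*The case $s<5/2$.* Let Γ begin with the segment $[-1,1]$, modified by rescaled copies of a smooth bump, of height $2^{-is}$ over $[2^{-i},2^{1-i}]$. Choose fine data on $[-1,0]$, followed by $2^{1-i}$, with $\mu\asymp2^{-i}$. The computed arc is straight up to $2^{1-i}$, so the error is at least $c\mu^s$.

*The case $s=5/2$.* Let $\kappa(t)=1+\operatorname{sgn}(t-b)|t-b|^{1/2}$ on $[0,2b]$, with $b$ small. Take $t_k=b$ and $h_k\asymp\mu$. For $t\le b-h$ and $r=u-t$, the last integral in (3.5) has modulus at least $cr^{5/2}$. Also $|\cos\phi_t-\cos\phi_u|\le Cr|\phi_t+\phi_u|$. So $A_{tu}\ge cr^{-1/2}$, and (3.6) is at least $ch|z-z_k|^{1/2}$ for $|z-z_k|\ge4h$. Integrating with (3.7) gives $\Delta\ge ch^{5/2}\log(1/h)$.

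*The straight start.* If the curvature at $z_0$ is nonzero, the first chord alone has error at least $ch_0^2$. With equal spacing the straight start therefore has order exactly 2, consistent with the experiment in [MR, §7]. One extra data point just after $z_0$ raises the order to 5/2 when $s>5/2$.

## §4. Estimates for the mapping functions

Assume $0\in\Omega$, and let $\Omega_c$ be the interior of γ. Let $f:\mathbb D\to\Omega$ and $f_c:\mathbb D\to\Omega_c$ be conformal, fixing 0 with positive derivative.

Radó's theorem [P, Theorem 2.11] says that uniform convergence of parametrized Jordan curves to a Jordan curve implies uniform convergence of these maps. So $f_c\to f$ uniformly on $\overline{\mathbb D}$ in Theorems 2.1 and 2.3. For smooth curves we obtain a rate.

**Theorem 4.1.** *Under the hypotheses of Theorem 3.1, for small μ,*

$$\sup_{\mathbb D}|f-f_c|+\sup_{\Omega\cap\Omega_c}|f^{-1}-f_c^{-1}|\le C\mu\sigma\log(1/\mu).$$

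Since $\sup|f-f_c|\ge d_H(\Gamma,\gamma)$, the powers of μ are best possible.

**Proof.** As in [MR, Theorem 6.3], we compare both regions with a larger one. We then use a form of Marchenko's estimate (see [W, §3]). Put $\Delta=\mu\sigma$.

By Kellogg's theorem [P, §3.3], the exterior Riemann map of Γ has a nonzero Hölder continuous derivative up to the unit circle. For suitable $C$, its level curve at radius $1+C\Delta$ bounds a region $U\supset\overline\Omega\cup\overline{\Omega_c}$. Every point of $\Gamma\cup\gamma$ is within $O(\Delta)$ of $\partial U$. These level curves are uniformly chord-arc, with uniformly Hölder tangents. By the same theorem, the normalized conformal map $G:U\to\mathbb D$ is bi-Lipschitz, uniformly in Δ.

Theorem 3.1 shows that γ is uniformly chord-arc. Hence $f_c$ is uniformly Hölder, of some order $b>0$ [P, Chapter 5].

Let $g$ be $G\circ f$ or $G\circ f_c$. Then $\log(g(z)/z)$ has real part $O(\Delta)$ and is real at 0. Its derivative is $O(\Delta/(1-|z|))$. Integrating up to $|z|=1-\Delta^{1/b}$, and using Hölder continuity beyond, gives

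$$|g(z)-z|\le C\Delta\log(1/\Delta)\qquad(z\in\mathbb D).$$

Applying $G^{-1}$ bounds $f-f_c$. Substituting $z=f^{-1}(w)$ or $z=f_c^{-1}(w)$ shows that both inverses are within $C\Delta\log(1/\Delta)$ of $G(w)$. ∎

## §5. Divergence

As in [MR], a **$K$-quasicircle** is a curve with a Möbius image on which $|w_1-w|+|w-w_2|\le K|w_1-w_2|$ whenever $w$ lies on the smaller arc between $w_1$ and $w_2$. An $L$-Lipschitz graph has $K=\sqrt{1+L^2}$.

**Theorem 5.1.** *There are a Jordan curve Γ, a point $z_*\in\Omega$, and data sets with a common initial point and mesh tending to 0, such that the algorithm is defined for either start and*

$$\operatorname{dist}(z_*,\gamma)\to0.$$

*Any one of the following may be required in addition.*

*(a) Given $L>1$, Γ is a Möbius image of an $L$-Lipschitz graph and $\max h_k/\min h_k$ stays bounded.*

*(b) Given $\eta>0$, Γ is a Möbius image of a Lipschitz graph and $\max h_k/\min h_k\le1+\eta$.*

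*(c) Given $K>1$, Γ is a $K$-quasicircle.*

*(d) Γ is $C^1$ except for one cusp.*

In particular, $f_c$ does not converge to $f$ even on compact sets. The idea is to make the data cross back and forth over an arc that has already been drawn. Each new geodesic must then go around the previous one.

Call a Jordan arc $E$ from ∞ that begins with $(-\infty,0]$ a **slit**. Let $g_E$ map its complement conformally onto the upper half plane $\mathbb H$, with $g_E(z)=i\sqrt z+o(1)$ at ∞. For $a\in E$, let $I(a)$ be the real interval corresponding to the part of $E$ from $a$ to the tip. Put $\ell=|I(0)|$.

The standard estimates for half-plane hulls [La, §3.4], applied in the variable $i\sqrt z$, give

$$E\setminus(-\infty,0]\subset\overline B(0,\ell^2),\qquad 0\in I(0),\qquad |g_E(z)-i\sqrt z|\le3\ell.\tag{5.1}$$

By (1.2), a subarc of diameter $d$ corresponds to intervals of total length at most $C\sqrt d$.

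When $E$ is prolonged, Loewner's equation shows that images of boundary points on the same side of the tip move closer together, while those on opposite sides move apart. Call a point $a$ beyond 0 **buried** if $|I(a)|\ge\ell/2$. It follows that buried points stay buried.

An **ε-wall of size $R$** is an oriented subarc $W$ of buried points such that $W/R$ is within ε, in $C^1$ norm, of the cardioid arc

$$\cos^2(\phi/2)e^{i\phi},\qquad 0\le\phi\le\pi/2.\tag{5.2}$$

An **ε-block of size $R$** is a finite data sequence in $B(0,2\varepsilon R)$, starting at 0, through which the algorithm prolongs $(-\infty,0]$ to a slit containing such a wall.

**Lemma 5.2.** *Given $c,\varepsilon\in(0,1)$, there are $N$ and $\delta>0$ with the following property. Let $E$ be a slit computed from finitely many data points, and let ξ be the image of its tip. Suppose $x_0,\dots,x_N\in I(0)$ satisfy*

$$\dots<x_3<x_1<\xi<x_0<x_2<\cdots,\qquad x_0-x_1\ge c\ell,\qquad |x_j-x_{j-2}|\le\delta\ell.$$

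*Then appending suitable points $b_0,\dots,b_N$, arbitrarily close to the points $g_E^{-1}(x_j)$, gives an ε-block of size at least $\ell^2/\varepsilon$.*

**Proof.** Consider one step in $\mathbb H$, with tip ξ and a real target $x$. Choose the image of the next data point on the semicircle over $[\xi,x]$, very near $x$. Let that semicircle have center $m$ and radius $r$. As the point tends to $x$, the explicit slit map, normalized at ∞, tends outside the half disc to

$$J(\zeta)=\zeta+r^2/(\zeta-m).$$

The interval corresponding to the new arc tends to $[m-2r,m+2r]$. The images of the new tip and of $x$ both tend to $J(x)$.

Perform such a step with target $x_0$, and continue with the current images of $x_1,\dots,x_N$ as targets. After step 0, change coordinates affinely so that the tip is 1 and $x_1=-1$. The new unit of length is $\lambda\ge c\ell/3$. In these coordinates the remaining targets are within $O(N\delta/c)$ of ±1, and $I(0)$ has length $O(1/c)$. By (5.1), the new coordinate ζ satisfies

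$$i\sqrt z=\lambda\big(\zeta+O(1/c)\big).\tag{5.3}$$

Fix an even $N$, and let δ and the distances to the targets tend to 0. By induction, step $j\ge1$ tends to the removal of the half disc of radius $2^{j-1}$ by $J_j(\zeta)=\zeta+4^{j-1}/\zeta$. This convergence involves only the real marked points, so it is uniform in $E$. We have

$$\frac{J_j(\zeta)-2^j}{J_j(\zeta)+2^j}=\Big(\frac{\zeta-2^{j-1}}{\zeta+2^{j-1}}\Big)^2.$$

So in the coordinate (5.3), the arc of step $N-1$ tends, smoothly away from its ends, to the circular arc

$$\arg\frac{\zeta-1}{\zeta+1}=\pi2^{1-N},$$

traversed from 1 to −1.

This arc has diameter $d\asymp2^N$. Divided by $d$, it tends to the circle $|\zeta-i/2|=1/2$ as $N\to\infty$. The map $-\zeta^2$ sends that circle to the cardioid in (5.2), with the right orientation. By (5.3) and Cauchy's estimates, we obtain the required arc with $R=(\lambda d)^2\ge\ell^2/\varepsilon$, first choosing $N$ large and then δ small.

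After step $N$, the last arc corresponds to an interval of length $2^{N+1}+o(1)$, while $I(0)$ has length $2^{N+1}+O(1/c)$. So the arc of step $N-1$ is buried for large $N$. Finally, all the data lie in $B(0,2\ell^2)$ by (5.1). ∎

A large wall can be used to build a larger one, using only steps of nearly unit length.

**Lemma 5.3.** *There are $\varepsilon_0,R_0>0$ such that every $\varepsilon_0$-block of size at least $R_0$ extends to an ε-block, for every $\varepsilon>0$. The added steps have arguments in $(-\pi/4,\pi/4)$ and lengths as close to 1 as desired.*

**Proof.** Let the block have size $R$, and let $\varepsilon\le\varepsilon_0$. The cardioid (5.2), traversed backward, has direction $-\pi/2+3\phi/2$. At $\phi=\pi/5$ this equals $-\pi/5$. If $\varepsilon_0\le1/4$ is small, the corresponding part of the wall is seen from the last data point in a direction near π/5.

For large $R$, choose $a_0$ on this part at an integer distance from the last data point. Walk straight toward $a_0$ in unit steps, stopping one step short. Move each point slightly, if necessary, to keep it off the current slit. The wall is still buried in the resulting slit, and $\ell^2\ge R/2$.

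Let $a_1,\dots,a_N$ follow $a_0$ backward along the wall at unit distances. Let $x_j$ be the right endpoint of $I(a_j)$ for even $j$, and the left endpoint for odd $j$. Then $x_0-x_1\ge\ell/2$ and $|x_j-x_{j-2}|\le C$. So Lemma 5.2 applies with $c=1/2$ once $R\ge R(\varepsilon)$. It gives an ε-block of size at least $R/(2\varepsilon)$.

Put $R_0=R(\varepsilon_0)$. With $\varepsilon=\varepsilon_0$, the construction at least doubles the size. Repeat it until the size exceeds $R(\varepsilon)$, and then apply it with ε. ∎

**Proof of Theorem 5.1.** Whenever we apply Lemma 5.2 to points $a_j$, we define $x_j$ as in the last proof.

*A first block for (a).* Suppose a computed slit ends with tangent direction τ. Take a very short step in direction φ, where $|\phi-\tau|<\pi$. At the tip, $g_E^{-1}$ is analytic with a quadratic leading term. A geodesic in $\mathbb H$ turns through twice the angle between its chord and its initial tangent. Hence the new terminal direction is

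$$\tau+\tfrac32(\phi-\tau)+o(1).$$

Start with $\tau=0$ and take rapidly decreasing steps in the alternating directions ±π/4. Up to arbitrarily small errors, $|\tau|$ is replaced at each step by $3\pi/8+|\tau|/2$, so it increases toward 3π/4. Since $L>1$, after finitely many steps $\pi-|\tau|<\arctan L$.

Followed backward from its tip, the slit now moves to the right with absolute slope less than $L$. Fix $a_0$ just behind the tip, which determines $c$. Take $a_1,\dots,a_N$ successively just behind $a_0$. Lemma 5.2 gives an $\varepsilon_0$-block all of whose steps have $|\arg|<\arctan L$. Dilate it to size at least $R_0$.

*A first block for (b).* The geodesic from 0 to $\zeta_1=e^{i\phi}$ is a dilate of $\sin^2(t/2)e^{it}$, $0\le t\le\phi$, and has direction $3t/2$. For $\phi=\pi/3$ the slit lies to the left of the vertical line through $\zeta_1$. For the step to $\zeta_2=\zeta_1+i$ we thus have $-\pi<\theta<0$. Letting $w\to\zeta_2$ in (1.3) shows that the geodesic arrives moving strictly to the left.

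Increase φ slightly, and then move $\zeta_2=\zeta_1+i$ very slightly to the right. The slit now moves left at both $\zeta_1$ and $\zeta_2$. A vertical line just to the right of $\zeta_2$ meets it at a point $a_0$ shortly before $\zeta_1$, and at a point $a'$ shortly before $\zeta_2$. The point $a_0$ determines an admissible $c$.

Choose $a_j$ on the slit with very slowly increasing real parts, near $a_0$ for even $j$ and near $a'$ for odd $j$. Lemma 5.2, with ε small, gives an $\varepsilon_0$-block of size at least $R_0$. Its steps have positive real parts and lengths as close to 1 as desired.

*The curve in (a) and (b).* Extend the first block by Lemma 5.3 to $\varepsilon_\nu$-blocks, where $\varepsilon_\nu\to0$ rapidly. Dilate the νth block to size 1, by a factor $d_\nu\to0$, and translate it by $d_\nu$. Join its points by segments, and return to the real axis with slope ±1. We may assume that this path lies over $(0,d_{\nu-1})$, with $d_0=1/2$.

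Add a tent of slope ±1 above $[1/2,3/2]$, and follow the real axis elsewhere. This gives a Lipschitz graph $G$, with constant at most $L$ in case (a). Put

$$\Phi(u)=\frac u{1-u},\qquad \Gamma=\Phi(G\cup\{\infty\}),\qquad z_*=\Phi(i/2).$$

Since $G$ separates $i/2$ from 1, we have $z_*\in\Omega$.

The νth data set starts at $z_0=-1$ and divides $[-1,0]$ evenly into steps of length $(1+o(1))d_\nu$. It continues with the image of the νth block, so one step passes over all the smaller blocks. The algorithm reproduces the initial segment and commutes with Φ. The cardioid (5.2) ends at $i/2$, so $\operatorname{dist}(z_*,\gamma)\to0$.

Complete the data along Γ with steps of length $(1+o(1))d_\nu$, dividing the final segment evenly. Since $\Phi'(0)=1$, the spacing requirements hold for large ν.

It remains to keep these last points off the computed arc. A geodesic is analytic, so it either meets a given circle in a countable set or lies on it. In the second case, Schwarz reflection makes the preceding arc symmetric in the circle. The reflection is an involution of that arc fixing its tip, so the whole arc lies on the circle. This happens only along the initial segment.

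Since Γ consists of countably many circular arcs, the computed arc meets the remaining part of Γ in a countable set. Arbitrarily small moves of the successive points along Γ therefore keep the algorithm defined.

*Case (c).* Given $\eta>0$, there are $r>0$ and a $(1+\eta)$-bi-Lipschitz twist

$$u\mapsto1+(u-1)e^{i\chi(|u-1|)},$$

with $\chi=\pi$ on $[0,r]$ and $\chi=0$ on $[1/2,\infty)$. It suffices to take $|\chi'(t)|\le\eta/t$.

Apply Lemma 5.2 to $E=(-\infty,1]$, with $a_0=1-r/2$ and the other $a_j$ just to its left. For each ε this gives an ε-block $0,1,b_0,\dots,b_N$. The points $2-b_j$ lie on a polygonal η-Lipschitz graph that leaves the axis only over $(1,1+r)$. The twist carries this graph to a curve through the block, in the correct order.

Assemble such curves as before, using a tent of slope ±η. The twists have disjoint supports, so the result has chord-arc constant at most $(1+\eta)^3$. Replace its spiral pieces by sufficiently fine inscribed polygons with no edge on the real axis. For small η we obtain a $K$-quasicircle, and the preceding argument applies.

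*Case (d).* Start with the data $0,e^{i\phi_\nu}$, where $\phi_\nu\downarrow0$, and apply Lemma 5.2 to points just behind the tip. This gives an $\varepsilon_\nu$-block whose later steps move left, with slopes and heights $O(\phi_\nu)$. Dilate it to size 1 by a factor $d_\nu$, and translate it by $-2d_\nu$.

If $d_\nu$ decreases rapidly, the nonreal points of all these blocks lie on the graph of a positive $C^1$ function over an interval $[-r,0)$. We may take this graph to consist of circular arcs and to be tangent to the axis at 0.

Let $G$ follow the negative axis to 0 and return along this graph. Continue it by a $C^1$ chain of circular arcs that separates $i/2$ from 1 and then joins the positive axis. Define Γ and $z_*$ as before. The νth data set follows the axis to $-2d_\nu$, steps over the cusp into the νth block, and is completed as above. ∎
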